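\documentclass[a4paper,11pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\def\x{{\mathbf{x}}}
\def\v{{\mathbf{v}}}
\def\w{{\mathbf{w}}}
\def\y{{\mathbf{y}}}
\def\z{{\mathbf{z}}}
\def\X{{\mathbf{X}}}
\def\Y{{\mathbf{Y}}}
\def\A{{\mathbf{A}}}
\def\B{{\mathbf{B}}}
\def\D{{\mathbf{D}}}
\def\G{{\mathbf{G}}}
\def\M{{\mathbf{M}}}
\def\I{{\mathbf{I}}}
\def\EV{{\mathbf{EV}}}
\newcommand{\matH}{\mathbf{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of Faster Projection-free Convergence\\ over the Spectrahedron}
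\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An iteration of the conditional gradient method over the spectrahedron costs one leading eigenvector, but the error after $t$ iterations may be of order $1/t$ even for strongly convex objectives. Garber (2016) proved that a randomized variant with the same iteration cost does better. For an $\alpha$-strongly convex and $\beta$-smooth objective with minimizer $\X^*$, its expected error is
\[
O\left(\min\left\{\frac{\beta}{t},\ \left(\frac{\beta\sqrt{\rank(\X^*)}}{\alpha^{1/4}t}\right)^{4/3},\ \left(\frac{\beta}{\sqrt{\alpha}\lambda_{\min}(\X^*)t}\right)^{2}\right\}\right),
\]
where $\lambda_{\min}$ denotes the smallest non-zero eigenvalue. The proof constructs a rank-one decomposition of $\X^*$ that tracks the decomposition of the iterate, and then solves three recursions.

We give a short, self-contained proof of this theorem, for the same algorithm, step-sizes and eigenvector tolerances. We never decompose $\X^*$. Instead we clip the spectrum of the gradient and evaluate a quadratic form at two vectors, which leads to a single linear recursion. With correspondingly smaller tolerances, the same proof gives the sharper bound $O(\min\{\beta/t,\ \beta^2\rank(\X^*)/(\alpha t^2)\})$, in which $\lambda_{\min}(\X^*)$ does not appear.
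\end{abstract}

\section{Introduction}

Convex relaxations of low-rank problems, such as matrix completion, often ask to minimize a smooth convex function over the spectrahedron, the set of unit-trace positive semidefinite matrices. Projecting onto this set generally takes a full eigen-decomposition. The conditional gradient (CG) method of Frank and Wolfe \cite{FrankWolfe} gets by with one leading eigenvector per iteration, which makes it a natural choice in high dimension \cite{Hazan08,Jaggi10}. The price is an error of order $1/t$, and strong convexity alone does not remove it \cite{JaggiThesis}.

Garber \cite{Garber16} obtained faster rates at the same cost per iteration. His algorithm stores the iterate as a convex combination of rank-one matrices, samples one of them, and moves weight from it to the solution of a regularized eigenvector problem. The analysis takes eight lemmas. Three of them construct a decomposition of the optimum whose components are close to those of the iterate. Two more turn this into a bound on the progress of one iteration, which involves two parameters that are tuned in two different ways. The last three solve one recursion for each of the three rates.

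Later work has reached linear rates by changing the algorithm. Some methods compute several eigenvectors or singular vectors per iteration, in a number tied to the rank of the optimum \cite{AllenZhu17,Ding20,Qi26}. Others combine CG steps with away and pairwise steps and use three extreme eigenvectors per iteration. These assume strict complementarity \cite{Garber25}, or have a rate that depends on $\lambda_{\min}(\X^*)$ and on the spread of the gradient's spectrum \cite{Garber26}. None of these results implies the theorem of \cite{Garber16}, and we are not aware of another proof of it.

In this paper we prove that theorem from two matrix inequalities, each a few lines long, and one telescoping sum. The main point is that the progress of a step is bounded below by a \emph{quadratic form} in the sampled vector. The expectation of a quadratic form depends only on the iterate and not on how it is decomposed, so there are no decompositions to match. The argument also improves the rate, as shown in Table \ref{table:compare}.

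\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|c|}
\hline
Method and analysis & Iterations to (expected) error $\epsilon$ \\ \hline
Standard CG \cite{Hazan08} & $\frac{\beta}{\epsilon}$ \\ \hline
Algorithm \ref{alg:1}, analysis of \cite{Garber16} & $\min\left\{\frac{\beta}{\epsilon},\ \frac{\beta\sqrt{\rank(\X^*)}}{\alpha^{1/4}\epsilon^{3/4}},\ \frac{\beta}{\lambda_{\min}(\X^*)\sqrt{\alpha\epsilon}}\right\}$ \\ \hline
Algorithm \ref{alg:1}, this paper & $\min\left\{\frac{\beta}{\epsilon},\ \frac{\beta\sqrt{\rank(\X^*)}}{\sqrt{\alpha\epsilon}}\right\}$ \\ \hline
\end{tabular}
\caption{Iteration bounds, up to absolute constants, for an $\alpha$-strongly convex and $\beta$-smooth objective. Both methods compute one leading eigenvector per iteration.}
\label{table:compare}
\end{table}

\subsection{Paper organization}

Section \ref{sec:prelim} fixes the notation and the problem. Section \ref{sec:approach} recalls the algorithm, explains the idea of the proof and its relation to earlier arguments, and states the main theorem. Section \ref{sec:analysis} contains the complete proof.

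\section{Preliminaries and Notation}\label{sec:prelim}

We mostly keep the notation of \cite{Garber16}. The space $\mbS_d$ of real symmetric $d\times d$ matrices carries the inner product $\A\bullet\B=\trace(\A\B)$ and the Frobenius norm $\Vert\cdot\Vert_F$. Vectors carry the Euclidean norm $\Vert\cdot\Vert$. The spectrahedron is
\[
\mS_d:=\{\X\in\mbS_d \mid \X\succeq0,\ \trace(\X)=1\}.
\]
For $\A\in\mbS_d$, the eigenvalues are $\lambda_1(\A)\geq\dots\geq\lambda_d(\A)$, and $\A_+$ is obtained from $\A$ by replacing its negative eigenvalues with zero. Thus $\A_+\succeq0$ and $\A_+\succeq\A$. The symbol $\lambda_{\min}(\X)$ is reserved for the smallest \emph{non-zero} eigenvalue of $\X\in\mS_d$. We write $\EV_{\xi}(\A)$ for any unit vector $\v$ with $\v^{\top}\A\v\geq\lambda_1(\A)-\xi$.

We will use that $\A\bullet\B\geq0$ when $\A,\B\succeq0$, and that unit vectors $\v,\x$ satisfy
\begin{equation}\label{eq:dist}
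\tfrac12\Vert\v\v^{\top}-\x\x^{\top}\Vert_F^2=1-(\v^{\top}\x)^2=\v^{\top}(\I-\x\x^{\top})\v .
\end{equation}

\begin{definition}
Let $0<\alpha\leq\beta$. A differentiable $f:\mbS_d\to\reals$, with gradient taken in $\mbS_d$, is $\alpha$-strongly convex and $\beta$-smooth if for all $\X,\Y\in\mbS_d$,
\[
\frac{\alpha}{2}\Vert\Y-\X\Vert_F^2\ \leq\ f(\Y)-f(\X)-(\Y-\X)\bullet\nabla f(\X)\ \leq\ \frac{\beta}{2}\Vert\Y-\X\Vert_F^2 .
\]
\end{definition}

\subsection{Problem setting}

We wish to minimize such a function $f$ over $\mS_d$. Let $\X^*$ be the minimizer and let $r:=\rank(\X^*)$. Optimality gives $(\X-\X^*)\bullet\nabla f(\X^*)\geq0$ for $\X\in\mS_d$, so by strong convexity,
\begin{equation}\label{eq:growth}
\forall\X\in\mS_d:\qquad \Vert\X-\X^*\Vert_F^2\leq\frac{2}{\alpha}\left(f(\X)-f(\X^*)\right).
\end{equation}
The error of the iterate $\X_t$ is denoted by $h_t:=f(\X_t)-f(\X^*)$.

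\section{Our Approach}\label{sec:approach}

\subsection{The rank one-regularized conditional gradient algorithm}

Algorithm \ref{alg:1} is Algorithm 2 of \cite{Garber16}. It maintains a list of unit vectors $\x_i$ and positive weights $a_i$ with $\X_t=\sum_ia_i\x_i\x_i^{\top}$.

\begin{algorithm}[h]
\caption{Randomized rank one-regularized conditional gradient \cite{Garber16}}
\label{alg:1}
\begin{algorithmic}[1]
\STATE given: step-sizes $\{\eta_t\}_{t\geq1}$, tolerances $\{\xi_t\}_{t\geq0}$, and any unit vector $\x_0$
\STATE $\x_1\gets\EV_{\xi_0}(-\nabla f(\x_0\x_0^{\top}))$, \quad $a_1\gets1$, \quad $\X_1\gets\x_1\x_1^{\top}$
\FOR{$t=1,2,\dots$}
\STATE draw an index $i_t$ from the list, choosing $i$ with probability $a_i$
\STATE $\tilde{\eta}_t\gets\eta_t/2$ if $a_{i_t}\geq\eta_t$, and $\tilde{\eta}_t\gets a_{i_t}$ otherwise
\STATE $\v_t\gets\EV_{\xi_t}\left(-\nabla f(\X_t)+\eta_t\beta\x_{i_t}\x_{i_t}^{\top}\right)$
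\STATE $\X_{t+1}\gets\X_t+\tilde{\eta}_t(\v_t\v_t^{\top}-\x_{i_t}\x_{i_t}^{\top})$
\STATE append $\v_t$ with weight $\tilde{\eta}_t$, subtract $\tilde{\eta}_t$ from $a_{i_t}$, and drop $\x_{i_t}$ if its weight is now zero
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{A new analysis: clipping the gradient}

Adding a multiple of $\I$ to the gradient changes neither $\v_t$ nor any directional derivative within $\mS_d$. So let $\G$ be $\nabla f(\X_t)$ shifted to have smallest eigenvalue zero, as in \cite{Garber26}, and put $\mu=\eta_t\beta$ and $\x=\x_{i_t}$. The vector $\v_t$ approximately minimizes
\[
\v^{\top}\G\v+\mu\left(1-(\v^{\top}\x)^2\right)
\]
over unit vectors. Suppose for a moment that $\x$ is an eigenvector of $\G$ with eigenvalue $g$. Then one can stay at $\x$ and pay $g$, or jump to the kernel of $\G$ and pay at most $\mu$. This suggests comparing the minimum with $\x^{\top}\matH\x$, where $\matH$ is $\G$ with its eigenvalues clipped at a level of order $\mu$. We show that clipping at $2\mu$ makes the comparison valid for \emph{every} unit vector $\x$. The step therefore gains the part $\G-\matH$ of the gradient. The part that it misses, $\matH$, has spectral norm at most $2\mu$, and so contributes little once $\X_t$ is near $\X^*$.

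The comparison uses two test vectors: a bottom eigenvector of the gradient, and a projection of $\x$. This pair is taken from \cite[Lemma 5]{Garber16}, where $\x$ is projected onto an eigenspace of $\X^*$. We project onto an eigenspace of the gradient instead. Such subspaces are also used in \cite{Ding20,Garber25} under an eigengap assumption, which we do not need.

To state the result, define
\begin{align*}
B_t&:=\min\left\{\frac{\beta}{t},\ \left(\frac{\beta\sqrt{r}}{\alpha^{1/4}t}\right)^{4/3},\ \left(\frac{\beta}{\sqrt{\alpha}\lambda_{\min}(\X^*)t}\right)^{2}\right\},
&
R_t&:=\min\left\{\frac{\beta}{t},\ \frac{\beta^2r}{\alpha t^2}\right\}.
\end{align*}

\begin{theorem}[Main Theorem]\label{thm:main}
Run Algorithm \ref{alg:1} with $\eta_t=18/(t+8)$ and $\xi_0=\beta$. Then every iterate lies in $\mS_d$. Moreover, there is an absolute constant $C$ such that for every $c\geq0$:
\begin{enumerate}
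\item if $\xi_t\leq cB_t$ for all $t\geq1$, then $\E[h_t]\leq C(1+c)B_t$ for all $t\geq1$;
\item if $\xi_t\leq cR_t$ for all $t\geq1$, then $\E[h_t]\leq C(1+c)R_t$ for all $t\geq1$.
\end{enumerate}
\end{theorem}

A few comments on the statement:
\begin{itemize}
\item
Feasibility and part 1 together are Theorem 1 of \cite{Garber16}. Part 2 comes from the same proof at no extra cost. Its $1/t^2$ term has $r$ in place of $\lambda_{\min}(\X^*)^{-2}$, which is at least $r^2$ and can be arbitrarily large even for $r=2$.
\item
The factor $r$ in $R_t$ cannot be replaced by a function of smaller order, by the usual low-rank argument (cf.\ \cite{JaggiThesis}). Let $r=2t\leq d$, let $r\X^*$ be an orthogonal projection of rank $r$, and let $f(\X)=\frac12\Vert\X-\X^*\Vert_F^2$, so that $\alpha=\beta=1$. Since $\rank(\X_t)\leq t$, the kernel of $\X_t$ meets the range of $\X^*$ in dimension at least $t$. Hence $1/r$ is an eigenvalue of $\X^*-\X_t$ with multiplicity at least $t$, and $h_t\geq t/(2r^2)=r/(16t^2)$.
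\item
The proof uses strong convexity only through convexity, Eq.~\eqref{eq:growth}, and $\alpha\leq\beta$.
\end{itemize}

\section{Analysis}\label{sec:analysis}

\subsection{Two inequalities for a matrix with clipped spectrum}

The first lemma is the heart of the proof.

\begin{lemma}\label{lem:clip}
Let $\G\in\mbS_d$ satisfy $\lambda_d(\G)=0$, and let $\mu>0$. Let $\matH$ be obtained from $\G$ by replacing each eigenvalue $g$ with $\min\{g,2\mu\}$. Then for every unit vector $\x$,
\[
\lambda_d\left(\G+\mu(\I-\x\x^{\top})\right)\leq\x^{\top}\matH\x .
\]
\end{lemma}

\begin{proof}
Put $\M=\G+\mu(\I-\x\x^{\top})$. Write $\x=\y+\z$, where $\y$ is the orthogonal projection of $\x$ onto the span of the eigenvectors of $\G$ with eigenvalue at most $2\mu$. Then $\x^{\top}\y=\Vert\y\Vert^2=1-\Vert\z\Vert^2$. Let $\w$ be a unit vector with $\G\w=0$. Evaluating the quadratic form of $\M$ at $\y$ and at $\w$ gives
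\begin{align*}
\lambda_d(\M)\Vert\y\Vert^2&\leq\y^{\top}\M\y=\y^{\top}\G\y+\mu\left(\Vert\y\Vert^2-\Vert\y\Vert^4\right)\leq\y^{\top}\G\y+\mu\Vert\z\Vert^2,\\
\lambda_d(\M)\Vert\z\Vert^2&\leq(\w^{\top}\M\w)\Vert\z\Vert^2\leq\mu\Vert\z\Vert^2 .
\end{align*}
Adding the two lines yields $\lambda_d(\M)\leq\y^{\top}\G\y+2\mu\Vert\z\Vert^2=\x^{\top}\matH\x$.
\end{proof}

The second lemma is a known comparison between the trace and Frobenius distances to a low-rank matrix (see \cite{Coles19} for a sharper version). We include its proof.

\begin{lemma}\label{lem:rank}
If $\X,\Y\in\mS_d$ and $0\preceq\matH\preceq2\mu\I$, then
\[
\matH\bullet(\X-\Y)\leq2\mu\min\left\{1,\ \sqrt{\rank(\Y)}\,\Vert\X-\Y\Vert_F\right\}.
\]
\end{lemma}

\begin{proof}
First, $\matH\bullet(\X-\Y)\leq\matH\bullet\X\leq2\mu$. Second, since $\X-\Y$ has trace zero,
\[
\matH\bullet(\X-\Y)\leq\matH\bullet(\X-\Y)_+\leq2\mu\trace\left((\X-\Y)_+\right)=2\mu\trace\left((\Y-\X)_+\right).
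\]
The quadratic form of $\Y-\X$ is non-positive on the kernel of $\Y$, so $\Y-\X$ has at most $\rank(\Y)$ positive eigenvalues. By Cauchy--Schwarz, their sum is at most $\sqrt{\rank(\Y)}\,\Vert\X-\Y\Vert_F$.
\end{proof}

\subsection{The progress of one iteration}

From now on $\eta_t=18/(t+8)$. We need to know that the step actually taken is comparable to $\eta_t$. The following argument is that of \cite[Observation 1]{Garber16}.

\begin{observation}\label{obs:weights}
For every $t\geq1$ we have $\X_t\in\mS_d$ and $\eta_t/2\leq\tilde{\eta}_t\leq\eta_t$.
\end{observation}

\begin{proof}
We claim that at the start of iteration $t$ the weights sum to one and each is at least $\eta_t/2$. Both assertions follow from this and the definition of $\tilde{\eta}_t$. The claim holds for $t=1$ because $\eta_1=2$. Iteration $t$ either transfers a whole weight to $\v_t$, or splits a weight of at least $\eta_t$ into two parts of at least $\eta_t/2$ each. Since $\eta_{t+1}\leq\eta_t$, the claim persists.
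\end{proof}

\begin{lemma}\label{lem:step}
Let $\delta_t:=\min\{\eta_t\beta,\ 2\eta_t^2\beta^2r/\alpha\}$. For every $t\geq1$,
\[
\E[h_{t+1}]\leq\left(1-\frac{\eta_t}{4}\right)\E[h_t]+\eta_t(\delta_t+\xi_t).
\]
\end{lemma}

\begin{proof}
Condition on everything before iteration $t$, and write $\E_t$ for the conditional expectation. Put $\mu=\eta_t\beta$ and $\G=\nabla f(\X_t)-\lambda_d(\nabla f(\X_t))\I$. Let $\matH$ be as in Lemma \ref{lem:clip}, and let $\D=\G-\matH$. Then $0\preceq\matH\preceq2\mu\I$ and $\D\succeq0$, and none of these matrices depends on $i_t$. Note that $\G$ and $\nabla f(\X_t)$ have the same inner product with any matrix of trace zero.

Let $\x=\x_{i_t}$ and $\M=\G+\mu(\I-\x\x^{\top})$. The matrix passed to the eigenvector routine is $-\M$ plus a multiple of $\I$, so $\v_t^{\top}\M\v_t\leq\lambda_d(\M)+\xi_t$. Therefore
\begin{align*}
h_{t+1}-h_t
&\leq\tilde{\eta}_t\left(\v_t^{\top}\G\v_t-\x^{\top}\G\x+\tilde{\eta}_t\beta\,\v_t^{\top}(\I-\x\x^{\top})\v_t\right) &&\text{(smoothness and Eq.~\eqref{eq:dist})}\\
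&\leq\tilde{\eta}_t\left(\v_t^{\top}\M\v_t-\x^{\top}\G\x\right) &&(\tilde{\eta}_t\beta\leq\mu)\\
&\leq\tilde{\eta}_t\left(\xi_t-\x^{\top}\D\x\right) &&\text{(Lemma \ref{lem:clip})}\\
&\leq\eta_t\xi_t-\frac{\eta_t}{2}\,\x^{\top}\D\x &&\text{(Observation \ref{obs:weights} and $\D\succeq0$).}
\end{align*}
Since $\E_t[\x\x^{\top}]=\X_t$, it follows that
\begin{equation}\label{eq:progress}
\E_t[h_{t+1}]\leq h_t-\frac{\eta_t}{2}\,\D\bullet\X_t+\eta_t\xi_t .
\end{equation}

It remains to bound $\D\bullet\X_t$ from below. We have
\begin{align*}
h_t&\leq\G\bullet(\X_t-\X^*) &&\text{(convexity)}\\
&\leq\D\bullet\X_t+\matH\bullet(\X_t-\X^*) &&(\D\bullet\X^*\geq0)\\
&\leq\D\bullet\X_t+2\mu\min\left\{1,\ \sqrt{2rh_t/\alpha}\right\} &&\text{(Lemma \ref{lem:rank} and Eq.~\eqref{eq:growth})}\\
&\leq\D\bullet\X_t+h_t/2+2\delta_t ,
\end{align*}
where the last line uses $2\mu\sqrt{2rh_t/\alpha}\leq h_t/2+4\mu^2r/\alpha$. Thus $\D\bullet\X_t\geq h_t/2-2\delta_t$. Substitute this into Eq.~\eqref{eq:progress} and take expectations.
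\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Feasibility is part of Observation \ref{obs:weights}. Let $\epsilon_t=B_t$ in part 1 and $\epsilon_t=R_t$ in part 2. We use only two properties of this sequence: $t^2\epsilon_t$ is non-decreasing, and $\epsilon_t\geq R_t$. The first is clear from the definitions. For the second we must check that $R_t\leq B_t$. The first terms of $R_t$ and $B_t$ agree. A minimum is at most a weighted geometric mean, so (as in a comparison made in \cite{AllenZhu17})
\[
R_t\leq\left(\frac{\beta}{t}\right)^{2/3}\left(\frac{\beta^2r}{\alpha t^2}\right)^{1/3}=\left(\frac{\beta r^{1/4}}{\alpha^{1/4}t}\right)^{4/3},
\]
which is at most the second term of $B_t$. Finally, $r\lambda_{\min}(\X^*)^2\leq r\lambda_{\min}(\X^*)\leq\trace(\X^*)=1$, so $R_t$ is also at most the third term.

Next we bound the initial error. Let $\X_0=\x_0\x_0^{\top}$. By smoothness and Eq.~\eqref{eq:dist}, then the choice of $\x_1$, and then convexity,
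\begin{align*}
f(\X_1)&\leq f(\X_0)+(\X_1-\X_0)\bullet\nabla f(\X_0)+\beta\\
&\leq f(\X_0)+(\X^*-\X_0)\bullet\nabla f(\X_0)+\xi_0+\beta\ \leq\ f(\X^*)+2\beta .
\end{align*}
Since $\alpha\leq\beta$ we have $R_1=\beta$, and hence $h_1\leq2\epsilon_1$.

Now multiply the inequality of Lemma \ref{lem:step} by $(t+8)^3$. We have
\[
(t+8)^3\left(1-\frac{\eta_t}{4}\right)=(t+8)^3-\frac92(t+8)^2\leq(t+7)^3
\]
and, because $t+8\leq9t$,
\[
(t+8)^3\eta_t(\delta_t+\xi_t)\leq18\left(\min\left\{162\beta t,\ \frac{648\beta^2r}{\alpha}\right\}+81t^2\xi_t\right)\leq C(1+c)t^2\epsilon_t ,
\]
where $C:=18\cdot648$. Therefore
\[
(t+8)^3\,\E[h_{t+1}]\leq(t+7)^3\,\E[h_t]+C(1+c)t^2\epsilon_t .
\]
Fix $T\geq1$ and sum over $t=1,\dots,T-1$. Using $8^3h_1\leq C\epsilon_1$ and the monotonicity of $t^2\epsilon_t$, we obtain
\[
(T+7)^3\,\E[h_T]\leq C\epsilon_1+C(1+c)\sum_{t=1}^{T-1}t^2\epsilon_t\leq C(1+c)T^3\epsilon_T .
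\]
Hence $\E[h_T]\leq C(1+c)\epsilon_T$, which proves both parts.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AllenZhu17}
Z.~Allen-Zhu, E.~Hazan, W.~Hu, and Y.~Li.
Linear convergence of a Frank-Wolfe type algorithm over trace-norm balls.
In \emph{NIPS}, 2017. arXiv:1708.02105.

\bibitem{Coles19}
P.~J. Coles, M.~Cerezo, and L.~Cincio.
Strong bound between trace distance and Hilbert-Schmidt distance for low-rank states.
\emph{Physical Review A}, 100, 2019. arXiv:1903.11738.

\bibitem{Ding20}
L.~Ding, Y.~Fei, Q.~Xu, and C.~Yang.
Spectral Frank-Wolfe algorithm: strict complementarity and linear convergence.
In \emph{ICML}, 2020. arXiv:2006.01719.

\bibitem{FrankWolfe}
M.~Frank and P.~Wolfe.
An algorithm for quadratic programming.
\emph{Naval Research Logistics Quarterly}, 3:95--110, 1956.

\bibitem{Garber16}
D.~Garber.
Faster projection-free convex optimization over the spectrahedron.
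In \emph{NIPS}, pages 874--882, 2016. Statement numbers refer to arXiv:1605.06203.

\bibitem{Garber25}
D.~Garber.
A randomized linearly convergent Frank-Wolfe-type method for smooth convex minimization over the spectrahedron.
arXiv:2503.01441, 2025.

\bibitem{Garber26}
D.~Garber.
Linear convergence of a Frank-Wolfe-type method over the spectrahedron without strict complementarity.
arXiv:2608.09569, 2026.

\bibitem{Hazan08}
E.~Hazan.
Sparse approximate solutions to semidefinite programs.
In \emph{LATIN}, 2008.

\bibitem{JaggiThesis}
M.~Jaggi.
\emph{Sparse Convex Optimization Methods for Machine Learning}.
PhD thesis, ETH Z\"urich, 2011.

\bibitem{Jaggi10}
M.~Jaggi and M.~Sulovsk\'y.
A simple algorithm for nuclear norm regularized problems.
In \emph{ICML}, 2010.

\bibitem{Qi26}
H.~Qi, H.~Wang, and L.~Zhang.
Rank-adaptive and linearly convergent Frank--Wolfe method over spectrahedron via nonconvex oracle.
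arXiv:2609.08522, 2026.

\end{thebibliography}

\end{document}
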